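\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Random points on smooth curves and surfaces:\\ existence of the connect-the-dots constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ independent points with a continuous density in the unit cube of $\R^d$, and the largest number of them which lie on one curve or surface of prescribed smoothness. Arias-Castro, Donoho, Huo and Tovey found the order of growth of this number. We prove that, once normalized, it converges almost surely, and we give a variational formula for the limit. The result covers H\"older graphs of every order, dimension and codimension, parametrized H\"older surfaces of order $\alpha>1$, and curves of bounded length and curvature. The main difficulty is that optimal pieces of surfaces cannot be joined without violating the smoothness constraint. Curves of bounded curvature also require a construction which keeps them inside the cube.
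\end{abstract}

\section{Introduction}

Ulam's problem asks how many of $n$ uniform points of the unit square can lie on an increasing curve. Hammersley \cite{Ham} proved that this number divided by $\sqrt n$ converges, and the limit was identified in \cite{LS,VK}. For nonuniform densities, the limit is the value of a variational problem, see \cite{DZ}.

Arias-Castro, Donoho, Huo and Tovey \cite{ADHT} replaced monotonicity by smoothness, and called the resulting question the \emph{connect-the-dots} problem. They showed that a planar curve of bounded length and curvature can collect a number of points of order $n^{1/3}$, and not more. For surfaces of dimension $k$ and H\"older smoothness $\alpha$ in $\R^d$, the order is $n^\rho$, with
\begin{equation}\label{eq:rho}
\rho=\frac{k}{k+\alpha(d-k)} .
\end{equation}
These orders also govern the detection of filaments in noise \cite{ADH}; see \cite{AC} for points which carry an orientation. For curves of bounded curvature, the question is the stochastic orienteering problem of the Dubins vehicle, see \cite{AGK} and the references therein. All these results hold up to constant factors. They leave open whether the normalized number has a limit, as it does in Ulam's problem.

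Limits are known for several one-dimensional constraints. Lipschitz graphs in the plane are closely related to Ulam's problem, see also \cite{BG}. Paths of bounded length are studied in \cite{AK}. Convex chains are treated in \cite{AB} for the uniform law and in \cite{BS} for continuous densities, and higher order monotone chains in \cite{Amb}. Berger and Torri \cite{BT} impose H\"older or entropy conditions on \emph{consecutive} points, and prove convergence for Poissonian point-to-point versions of their models. These arguments rely on the concatenation of paths. To our knowledge, convergence was not known for curves of bounded curvature, for H\"older graphs of order $\alpha\neq1$, or for H\"older surfaces of dimension $k\ge2$.

\subsection{Our program}

We prove almost sure convergence, for every continuous density on the cube, when the class consists of
\begin{enumerate}
\item the graphs of H\"older maps of order $\alpha>0$ from $[0,1]^k$ to $[0,1]^{d-k}$ (Theorem~\ref{th:holder});
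\item the images of H\"older maps of order $\alpha>1$ from $[0,1]^k$ to $[0,1]^d$ (Theorem~\ref{th:holder});
\item the curves in $[0,1]^d$ of length at most $L$ and curvature at most $\kappa$ (Theorem~\ref{th:curves}).
\end{enumerate}
In each case the limit is the supremum of an integral functional over the class. In the first two cases, we also show that optimal surfaces approach the maximizers of this functional.

The integrand is defined by a cell problem, as in stochastic homogenization \cite{DM}, and the upper bound follows the blow-up method \cite{FM}. Two points need specific arguments.

\paragraph{Joining and localizing}
Two surfaces with H\"older seminorm $1$ cannot in general be joined with the same bound. We therefore allow the bound $1+\delta$ in the cell problem, and keep only perturbations which are uniformly small. It must then be shown that nothing is lost. When $\alpha$ is not an integer, the constraint is nonlocal and a surface need not look like a polynomial at any scale. We subtract from it an average of mollifications at widely separated scales, which hardly increases its seminorm.

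\paragraph{Restoring the exact constraint}
For H\"older classes, a contraction removes the excess $\delta$. This fails for curves of bounded curvature: contracting a curve increases its curvature, and dilating it may push it out of the cube. We modify the curve only where its curvature is not extremal, by means of cubic arcs, and we prove that the remaining part contributes nothing.

\medskip
We do not compute the constants. We do not treat parametrized maps with $\alpha\le1$, oriented points, or tours through all the points.

\subsection{Organization of the paper}

Section~\ref{sec:local} defines the cell problem and counts the points which can be collected near a given map. Section~\ref{sec:holder} deduces the limit theorem for H\"older classes. Section~\ref{sec:curves} deals with curves of bounded curvature, for which the integrand can be described more precisely.

\section{The problem near a given map}\label{sec:local}

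\subsection{Setting and notation}

Fix integers $1\le k<d$ and set $q=d-k$. Write $\alpha=m+\theta$, where $m\ge0$ is an integer and $0<\theta\le1$, and define $\rho$ by \eqref{eq:rho}. Cubes are closed and parallel to the axes, $|D|$ is the volume of a cube $D$, and $cD$ is the concentric cube with sides $c$ times as long. Euclidean norms are denoted by $|\cdot|$.

Fix any norm $\|\cdot\|_0$ on $\R^k$ and any norm $\|\cdot\|_*$ on the $m$-linear maps from $\R^k$ to $\R^d$. For a map $v$ on a convex set $D$, put
\[
[v]_D=\sup_{s\ne t\in D}\frac{\|\nabla^m v(s)-\nabla^m v(t)\|_*}{\|s-t\|_0^{\theta}},
\qquad |v|_{m,D}=\max_{0\le j\le m}\sup_D|\nabla^jv| .
\]
The subscript $D$ is dropped when it is the whole domain. A bound $\beta$ on the seminorm can be absorbed in $\|\cdot\|_*$, so we always take the bound $1$. We shall often use the following consequence of Ascoli's theorem:
\begin{equation}\label{eq:ascoli}
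\begin{array}{c}
\text{on a fixed cube, bounds on $\sup|v|$ and $[v]$ give compactness in $C^m$;}\\
\text{if $[v]$ is bounded and $\sup|v|\to0$, then $|v|_m\to0$.}
\end{array}
\end{equation}

\begin{assumption}\label{as:setting}
The set $Q\subset\R^k$ is a cube, and we are in one of two settings.
\begin{description}
\item[(G)] $\alpha>0$ and $V=\{0\}\times\R^q$. The admissible maps are the graphs $\psi=\iota+y$, where $\iota(t)=(t,0)$ and $y\in C^{m,\theta}(Q;V)$. Norms and seminorms of $\psi$ mean those of $y$.
\item[(P)] $\alpha>1$ and $V=\R^d$. All maps in $C^{m,\theta}(Q;\R^d)$ are admissible.
\end{description}
The function $f:\R^d\to[0,\infty)$ is bounded and continuous, and $\Pi_n$ is a Poisson process with intensity $nf$.
\end{assumption}

For a locally finite set $\Pi$, a family $\cK$ of admissible maps and $G\subset Q$, let
\[
N(\Pi;\cK,G)=\max_{\psi\in\cK}\#\bigl(\Pi\cap\psi(G)\bigr),\qquad N(\Pi;\cK)=N(\Pi;\cK,Q).
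\]
Our families are compact, and $G$ is compact or open. For compact $G$, the $j$-tuples of points contained in some $\psi(G)$ form a closed set, so these quantities are measurable.

Let $T$ be a $k$-dimensional subspace of $\R^d$, with $T=\R^k\times\{0\}$ in setting (G). Let $\nu:\R^q\to T^\perp$ be a linear isometry and $B=\nu^{\top}$. If $\theta=1$, let $A:\R^k\to V$ be a homogeneous polynomial of degree $m+1$ with $[A]\le1$. If $\theta<1$, let $A=0$. Finally, let $\cP_\lambda$ be a Poisson process with constant intensity $\lambda$ on $\R^k\times\R^q$.

\begin{definition}\label{def:cell}
For $\delta>0$, set
\begin{align*}
\cU^\delta&=\{u\in C^{m,\theta}([0,1]^k;V):\ [A+u]\le1+\delta,\ \sup|u|\le\delta\},\\
M^\delta_\lambda&=\max_{u\in\cU^\delta}\#\bigl(\cP_\lambda\cap\mathrm{graph}(Bu)\bigr),\\
\sigma_\delta(T,A)&=\limsup_{\lambda\to\infty}\lambda^{-\rho}\,\E M^\delta_\lambda,
\qquad \sigma(T,A)=\lim_{\delta\downarrow0}\sigma_\delta(T,A).
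\end{align*}
\end{definition}

These numbers do not depend on the choice of $\nu$. The change of scale $u\mapsto a^{\alpha}u(\cdot/a)$ preserves $[A+u]$, and so does a translation of the argument of $u$. Hence the same problem on a cube $D$ of side $a$, with intensity $\lambda$ and the condition $\sup|u|\le\delta a^\alpha$, has the law of $M^\delta_{\lambda'}$, where
\begin{equation}\label{eq:scaling}
\lambda'=\lambda a^{k+\alpha q},\qquad(\lambda')^\rho=\lambda^\rho|D| .
\end{equation}

Let $\varphi$ be admissible with $[\varphi]\le1$. Put $P_\varphi(t)=\iota$ in setting (G) and $P_\varphi(t)=\nabla\varphi(t)$ in setting (P). Let $T_\varphi$ be the range of $P_\varphi$ and $J_\varphi=\det(P_\varphi^\top P_\varphi)^{1/2}$. If $\theta=1$, let $A_\varphi(t)$ be the term of degree $m+1$ in the Taylor expansion at $t$ of the $V$-component of $\varphi$. It exists for almost every $t$ by Rademacher's theorem. If $\theta<1$, let $A_\varphi=0$. Define
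\begin{equation}\label{eq:I}
\ell_\varphi(t)=\bigl(f(\varphi(t))\,J_\varphi(t)\bigr)^\rho\,\sigma\bigl(T_\varphi(t),A_\varphi(t)\bigr),
\qquad I(\varphi)=\int_Q\ell_\varphi(t)\,dt,
\end{equation}
with $\ell_\varphi=0$ where $J_\varphi=0$, and
\[
\cB(\varphi,r)=\{\psi\text{ admissible}:\ [\psi]\le1+r,\ \sup|\psi-\varphi|\le r\}.
\]

\begin{theorem}\label{th:local}
Under Assumption~\ref{as:setting}, let $\varphi$ be admissible with $[\varphi]\le1$. Then
\begin{equation}\label{eq:upper}
\lim_{r\downarrow0}\ \limsup_{n\to\infty}n^{-\rho}\,\E N(\Pi_n;\cB(\varphi,r))\le I(\varphi).
\end{equation}
Moreover, for every $r>0$ and every open set $O\subset Q$,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}n^{-\rho}\,\E N(\Pi_n;\cB(\varphi,r),O)\ge\int_O\ell_\varphi(t)\,dt .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:usc}
The functional $I$ is upper semicontinuous on $\{[\varphi]\le1\}$ for uniform convergence.
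\end{corollary}

\begin{proof}
If $\varphi_j\to\varphi$, then $\cB(\varphi_j,r/2)\subset\cB(\varphi,r)$ for large $j$. Apply \eqref{eq:lower} to $\varphi_j$, then \eqref{eq:upper} to $\varphi$.
\end{proof}

The rest of this section contains the proof of Theorem~\ref{th:local}.

\subsection{Rough bounds}

If $Z_1,\dots,Z_p$ are Poisson variables with means at most $\mu$, not necessarily independent, then Jensen's inequality applied to $e^{z\max Z_i}$ gives
\begin{equation}\label{eq:max}
\E\max_iZ_i\le\frac{\log p+\mu(e^z-1)}{z},\qquad z>0 .
\end{equation}
We also use the theorem of Kolmogorov and Tikhomirov \cite{KT}: for $\xi\le1$, the unit ball of $C^{m,\theta}([0,1]^k)$ is covered by $\exp(C\xi^{-k/\alpha})$ uniform balls of radius $\xi$. The next lemma is a localized form of the entropy bound of \cite{ADHT}.

\begin{lemma}\label{lem:rough}
Let $D$ be a cube of side at most $1$, and $\cK$ a compact family of admissible maps on $D$ with $|\psi|_m\le R$ and $[\psi]\le R$. If $\Pi^\lambda$ is a Poisson process with intensity at most $\lambda$, then
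\[
\limsup_{\lambda\to\infty}\lambda^{-\rho}\,\E N(\Pi^\lambda;\cK,D)\le C|D|,
\]
where $C$ depends only on $R,k,d,\alpha$ and the norms. In setting (P), suppose moreover that the least singular value of $\nabla\psi$ is at most $\zeta\le1$ on $D$ for all $\psi\in\cK$. Then the bound can be replaced by $C|D|/\log(1+1/\zeta)$.
\end{lemma}

\begin{proof}
Take $\zeta=1$ for the first statement, and define $\eps$ by $\lambda\eps^{k+\alpha q}=1$, so that $\lambda^\rho=\eps^{-k}$. Subtract Taylor polynomials of degree $m$ and rescale $D$ to the unit cube. The covering theorem then gives a subset $\cK'\subset\cK$ which is $\eps^\alpha$-dense for the uniform norm, with
\[
\log\#\cK'\le C\bigl(|D|\eps^{-k}+\log(1/\eps)\bigr).
\]
Every $\psi(D)$ lies in the $\eps^\alpha$-neighborhood $S$ of some $\psi'(D)$ with $\psi'\in\cK'$. In setting (G) we take the vertical neighborhood.

We claim that $S$ has volume at most $C\zeta|D|\eps^{\alpha q}$ for small $\eps$. This is clear in setting (G). In setting (P), cut $D$ into cubes of side comparable to $\eps^\alpha/\zeta$. Since $\alpha>1$, the map $\psi'$ is affine on each of them up to an error $o(\eps^\alpha)$. The image of such a cube thus lies within $C\eps^\alpha$ of a $(k-1)$-dimensional disc of radius $C\eps^\alpha/\zeta$. Its $\eps^\alpha$-neighborhood has volume at most $C\zeta(\eps^\alpha/\zeta)^k\eps^{\alpha q}$, and the claim follows by summation.

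It remains to apply \eqref{eq:max} with $\mu=C\zeta|D|\eps^{-k}$ and $z=\log(1+1/\zeta)$.
\end{proof}

\begin{lemma}\label{lem:sigma}
The function $\sigma$ is Borel and bounded, and $\sigma(T,A)>0$ if $[A]<1$.
\end{lemma}

\begin{proof}
By \eqref{eq:ascoli}, the condition that $j$ given points lie on the graph of some $Bu$, $u\in\cU^\delta$, is closed in $(B,A)$ and the points. By monotonicity, $\lambda$ and $1/\delta$ may be restricted to integers in Definition~\ref{def:cell}. So $\sigma$ is Borel. It is bounded by Lemma~\ref{lem:rough}, applied to the graphs of the maps $Bu$.

Let $[A]<1$, and take $\eps$ as in the previous proof. Place $\lfloor1/\eps\rfloor^k$ cubes $D$ of side $\eps$, with disjoint interiors, in $[0,1]^k$. For each of them, with a probability $p(c)>0$ independent of $\lambda$, there is a point $(t,y)\in\cP_\lambda$ with $t\in\frac12D$ and $|y|\le c\eps^\alpha$. In that case let $u$ on $D$ be $\nu y$ times a rescaled smooth bump equal to $1$ on $\frac12D$. Let $u=0$ elsewhere. Then $[u]\le Cc$. For $c=(1-[A])/C$, we obtain $\sigma\ge p(c)$.
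\end{proof}

\subsection{A change of variables}\label{sec:change}

Let $P:\R^k\to\R^d$ be linear and injective with range $T$, with $P=\iota$ in setting (G). Let $P^+$ be its left inverse which vanishes on $T^\perp$, so that $PP^++\nu B$ is the identity. Given a smooth admissible map $g$, put
\[
h=g-P,\qquad\Phi(s,y)=g(s)+\nu y .
\]
The map $\Phi$ has Jacobian $|\det(\nabla g,\nu)|$. It is injective on $D\times\R^q$ whenever $P^+g$ is injective on $D$. Suppose that $u,w$ take values in $V$ and that
\begin{equation}\label{eq:uw}
\tau=\id-P^+w,\qquad w=u\circ\tau+h\circ\tau-h .
\end{equation}
Then $(g+u)\circ\tau=g+w-PP^+w$, that is,
\begin{equation}\label{eq:graph}
(g+u)(\tau(s))=\Phi(s,Bw(s)).
\end{equation}
In the coordinates given by $\Phi$, the image of $g+u$ is therefore the graph of $Bw$. In setting (G) we simply have $\tau=\id$ and $w=u$, and the Jacobian is $1$. In setting (P) we need to compare the seminorms of $u$ and $w$.

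\begin{lemma}\label{lem:change}
Let $m\ge1$, and fix $A$ and a smooth map $h$ on $Q$. The symbols $o(1)$ and $O(1)$ refer to a sequence of cubes $D',D\subset Q$ and of maps $\tau:D'\to D$.
\begin{enumerate}
\item Suppose that $|\tau-\id|_m=o(1)$, $[\tau]\le R$, $|u|_{m,D}=o(1)$ and $[u]_D=O(1)$. Then $w=u\circ\tau+h\circ\tau-h$ satisfies $|w|_m=o(1)$ and
\[
\nabla^m(A+w)=\bigl(\nabla^m(A+u)\bigr)\circ\tau+e,
\]
where the $\theta$-H\"older seminorm of $e$ is at most $CR\sup_D|\nabla h|+o(1)$. The constant $C$ depends only on the dimensions, $m$ and the norms.
\item Suppose that $G\circ\tau=F$, where $F:Q\to\R^k$ is fixed and smooth, $|G-F|_{m,D}=o(1)$, $[G]_D=O(1)$, $(\nabla G)^{-1}=O(1)$ and $\sup|\tau-\id|=o(1)$. Then $|\tau-\id|_m=o(1)$ and $[\tau]=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the chain rule and the product rule for H\"older seminorms. The difference $\nabla^m(u\circ\tau)-(\nabla^mu)\circ\tau$ is a sum of products. Each has one factor $(\nabla^ju)\circ\tau$ and at least one factor $\nabla^i(\tau-\id)$, with $1\le i,j\le m$. Every such factor is uniformly $o(1)$ and has H\"older seminorm $O(1)$. So the sum has H\"older seminorm $o(1)$.

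Next, $\nabla^m(h\circ\tau-h)$ is the sum of $(\nabla h\circ\tau)\nabla^m(\tau-\id)$ and of terms which are $o(1)$ in Lipschitz norm. Indeed, the other terms involve only derivatives of $\tau$ of order less than $m$. The H\"older seminorm of the first term is at most $CR\sup_D|\nabla h|+o(1)$. Finally, $\nabla^mA$ is linear, so $\nabla^mA-(\nabla^mA)\circ\tau$ has Lipschitz constant $o(1)$. This proves the first statement, the bound on $|w|_m$ being immediate.

For the second, differentiate $\nabla\tau=(\nabla G\circ\tau)^{-1}\nabla F$ repeatedly. For $j\le m$, this expresses $\nabla^j\tau$ as a smooth function of the $(\nabla^iG)\circ\tau$ and the $\nabla^iF$, $i\le j$. This function returns the derivatives of the identity when the two families coincide. They differ by $o(1)$, and they have bounded H\"older seminorms.
\end{proof}

\subsection{The upper bound}

When $\theta<1$, we need the following lemma. Averaging over separated scales is a familiar device for approximating H\"older functions by smoother ones. Let $\chi_\varrho$ be a standard mollifier of radius $\varrho$.

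\begin{lemma}\label{lem:scales}
Let $\theta<1$ and $\delta>0$. There exist an integer $p$ and $\zeta\in(0,1)$ with the following property. Let $D'$ be a cube in the interior of a cube $D$, let $\varrho<\mathrm{dist}(D',\partial D)$, and put
\[
S_\varrho v=\frac1p\sum_{i=1}^pv*\chi_{\varrho_i},\qquad\varrho_i=\zeta^{2i}\varrho .
\]
Then $[v-S_\varrho v]_{D'}\le(1+\delta)[v]_D$ for all $v$.
\end{lemma}

\begin{proof}
Assume that $[v]_D=1$, and put $z=\nabla^mv$ and $z_i=z*\chi_{\varrho_i}$. On $D'$, the map $z_i$ has H\"older seminorm at most $1$ and Lipschitz constant at most $C\varrho_i^{\theta-1}$, and $\|z-z_i\|_*\le C\varrho_i^\theta$. Consider the increment of $z-z_i$ between two points at distance $x$. Its norm is at most
\begin{itemize}
\item $2C\zeta^\theta x^\theta$ if $\varrho_i\le\zeta x$;
\item $(1+C\zeta^{1-\theta})x^\theta$ if $\varrho_i\ge x/\zeta$;
\item $2x^\theta$ otherwise, which happens for at most one $i$.
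\end{itemize}
For small $\zeta$, the average over $i$ is at most $(1+C\zeta^{1-\theta}+1/p)x^\theta$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
For a cube $D\subset Q$, let
\[
U(D)=\lim_{r\downarrow0}\ \limsup_{n\to\infty}n^{-\rho}\,\E N(\Pi_n;\cB(\varphi,r),D).
\]
The function $U$ is subadditive, and $U(D)\le C|D|$ for small cubes by Lemma~\ref{lem:rough}. Let $D_j(t)$ be the cube containing $t$ in the partition of $Q$ into $2^{jk}$ equal cubes. Then $U(Q)\le\int_QU(D_j(t))/|D_j(t)|\,dt$. By Fatou's lemma, it is enough to prove that
\begin{equation}\label{eq:blowup}
\limsup_{j\to\infty}\frac{U(D_j(t_0))}{|D_j(t_0)|}\le\ell_\varphi(t_0)
\end{equation}
at every interior point $t_0$ where $A_\varphi(t_0)$ is defined.

Suppose that $J_\varphi(t_0)=0$, so that we are in setting (P). By \eqref{eq:ascoli}, the second part of Lemma~\ref{lem:rough} applies with any $\zeta>0$, provided $j$ is large and $r$ is small. This gives \eqref{eq:blowup}.

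Suppose now that $J_\varphi(t_0)>0$. Write $P,T,J,A$ for the values at $t_0$, and fix $\delta\in(0,1/2)$. Let $D=D_j(t_0)$ have side $a$, and let $D'=(1+\delta)D$. Below, $o(1)$ refers to letting $r\to0$ and then $a\to0$, uniformly in $\psi\in\cB(\varphi,r)$.

\paragraph{Step 1: reduction to a graph.}
Let $g$ be the Taylor polynomial of $\varphi$ at $t_0$, of degree $m$ if $\theta<1$ and of degree $m+1$ if $\theta=1$. In setting (G), we expand only the $V$-component. On $3D$, the map $u=\psi-g$ satisfies
\[
[A+u]\le1+r,\qquad|u|_m=o(1),\qquad
\sup|u|=\begin{cases}O(a^\alpha)&\text{if }\theta<1,\\ o(a^\alpha)&\text{if }\theta=1.\end{cases}
\]
In setting (G), put $w_\psi=u$.

In setting (P), put $F=P^+g$ and $G=P^+(g+u)$. On $3D$, both differentials equal the identity up to $o(1)$, and $\sup|G-F|=o(a)$ because $\alpha>1$. By the contraction principle, $G\circ\tau=F$ defines a map $\tau:2D\to3D$ with $|\tau-\id|\le C\sup|u|$, and $\tau(D')\supset D$. Define $w_\psi$ by the second equation in \eqref{eq:uw}. Applying $P^+$ to it gives the first one. Lemma~\ref{lem:change} applies, and $\sup_{3D}|\nabla h|=o(1)$.

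In both settings, we conclude that
\[
\psi(D)\subset\Phi\bigl(\mathrm{graph}(Bw_\psi|_{D'})\bigr),\qquad
[A+w_\psi]_{2D}\le1+o(1),\qquad\sup|w_\psi|\le C\sup|u| .
\]
Moreover, for fixed $a$, we have $w_\psi\to w_\varphi$ uniformly as $r\to0$.

\paragraph{Step 2: removal of the large scales.}
We claim that, for small $a$ and then small $r$, there is a smooth deterministic map $\bar w$ such that all the maps $v=w_\psi-\bar w$ satisfy
\begin{equation}\label{eq:v}
[A+v]_{D'}\le1+3\delta,\qquad\sup_{D'}|v|\le\delta a^\alpha .
\end{equation}
If $\theta=1$, take $\bar w=0$. If $\theta<1$, take $\bar w=S_\varrho w_\varphi$, with $\varrho$ so small that $|w_\varphi-\bar w|\le\delta a^\alpha/2$ on $D'$. Then
\[
v=(w_\psi-S_\varrho w_\psi)+S_\varrho(w_\psi-w_\varphi).
\]
The first term has seminorm at most $(1+\delta)^2$ by Lemma~\ref{lem:scales}. The second tends to $0$ with all its derivatives as $r\to0$. This proves the claim.

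\paragraph{Step 3: comparison with the cell problem.}
The map $(s,y)\mapsto\Phi(s,y+B\bar w(s))$ is deterministic and injective on $D'\times\{|y|\le\delta a^\alpha\}$. Its Jacobian is $J+o(1)$, and its values lie within $o(1)$ of $\varphi(t_0)$. The preimage of $\Pi_n$ is thus a Poisson process with intensity at most $n(f(\varphi(t_0))J+\delta)$. By \eqref{eq:v} and \eqref{eq:scaling},
\[
U(D)\le(1+\delta)^k|D|\,\bigl(f(\varphi(t_0))J+\delta\bigr)^\rho\,\sigma_{3\delta}(T,A)
\]
for small $a$. Letting $a\to0$ and then $\delta\to0$ gives \eqref{eq:blowup}.
\end{proof}

\subsection{The lower bound}

We first turn solutions of the cell problem into tiles which can be freely juxtaposed.

\begin{lemma}\label{lem:tiles}
Given $T$, $A$ and $\eta>0$, there exist $\lambda_0>0$ and a compact family $\cW$ of $V$-valued maps supported in $(0,1)^k$ such that
\begin{enumerate}
\item $\bigl[A+\sum_{z\in Z}v_z(\cdot-z)\bigr]_{\R^k}\le1+\eta$ for every finite $Z\subset\mathbb Z^k$ and all $v_z\in\cW$;
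\item $\E\max_{v\in\cW}\#\bigl(\cP_{\lambda_0}\cap\mathrm{graph}(Bv|_{(0,1)^k})\bigr)\ge\lambda_0^\rho\,(\sigma(T,A)-\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b>0$ be small. Take a smooth function $0\le\chi\le1$, supported in $[b,1-b]^k$ and equal to $1$ on $[2b,1-2b]^k$. Put $\cW=\{\chi u:u\in\cU^\delta\}$, with $\delta\le1$.

The layer $[0,1]^k\setminus[2b,1-2b]^k$ is covered by cubes of total volume at most $Cb$. By Lemma~\ref{lem:rough}, it contributes at most $(Cb+o(1))\lambda^\rho$ to $\E M^\delta_\lambda$, where $C$ is independent of $b$ and $\delta$. Fix $b$ with $Cb<\eta$. Since $\sigma_\delta\ge\sigma$, for every $\delta$ the second property holds for some $\lambda_0$.

We now let $\delta\to0$. By \eqref{eq:ascoli}, $|u|_m=o(1)$ uniformly on $\cU^\delta$. Hence $\nabla^m(\chi u)-\chi\nabla^mu$ is $o(1)$ in Lipschitz norm. If $\theta=1$, then almost everywhere
\[
\nabla^{m+1}(A+\chi u)=\chi\nabla^{m+1}(A+u)+(1-\chi)\nabla^{m+1}A+o(1).
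\]
The first property follows by convexity, since a Lipschitz bound can be checked on the derivative.

If $\theta<1$, the product rule gives $[\chi u]_{[0,1]^k}\le1+\delta+o(1)$. This settles the case of two points in the same tile. For any other pair of points, either $\nabla^m$ of the sum vanishes at both, or their Euclidean distance is at least $b$. In the latter case the increment is $o(1)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Fix a small $\eta>0$. The constants $C$ below do not depend on $\eta$.

\paragraph{Step 1: a smooth reference map.}
Choose $R$ so large that the set
\[
E_0=\{t\in O:\ \text{the singular values of }P_\varphi(t)\text{ lie in }[1/R,R]\}
\]
satisfies $\int_{E_0}\ell_\varphi\ge\int_O\ell_\varphi-\eta$. In setting (P), let $\omega>0$ be a small number depending only on $R$ and $\eta$, to be fixed in Step 3. In setting (G), the conditions involving $\omega$ are to be ignored.

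Compose the $V$-component of $\varphi$ with a slight contraction of $Q$, and mollify. This gives smooth admissible maps $g$ with $[g]\le1$ which converge to $\varphi$ in $C^m$. If $\theta=1$, then also $A_g\to A_\varphi$ in $L^1$. We can therefore fix $g$ and a set $E\subset E_0$ with $|E_0\setminus E|\le\eta$ such that
\[
|g-\varphi|\le r/3,\qquad|f\circ g-f\circ\varphi|\le\eta,\qquad|\nabla g-\nabla\varphi|\le\omega\quad\text{on }Q,
\]
and $[A_g(t)-A_\varphi(t)]\le\eta$ for $t\in E$.

Take a fine grid, and keep the cubes which lie in $O$ and meet $E$. In each of them choose $t_i\in E$ at which $\ell_\varphi$ is within $\eta$ of its supremum over the part of $E$ in that cube. Shrink the cubes slightly, to get disjoint cubes $D_i$. Write $P_i,T_i,J_i,A_i$ for the data of $\varphi$ at $t_i$, and $f_i=f(\varphi(t_i))$. If the grid is fine enough, then on $D_i$
\begin{equation}\label{eq:Di}
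|\nabla g-P_i|\le2\omega,\qquad[g-A_i]_{D_i}\le2\eta,\qquad f\circ g\ge f_i-3\eta,
\end{equation}
and
\begin{equation}\label{eq:riemann}
\sum_i|D_i|\,\ell_\varphi(t_i)\ge\int_O\ell_\varphi-C\eta .
\end{equation}
For $\theta<1$, the middle inequality in \eqref{eq:Di} holds because $g$ is smooth and $D_i$ is small. For small $\omega$, the map $P_i^+g$ is injective on $D_i$, and $|\det(\nabla g,\nu_i)|\ge(1-\eta)J_i$ there.

\paragraph{Step 2: separation of the sheets.}
In setting (G), the sets $g(D_i)$ are disjoint. In setting (P) they may overlap, and a point could be counted twice. Add to $g$ a map $\sum_iz_i\chi_i$, where $z_i\in\R^d$ and the $\chi_i$ are smooth, have disjoint supports, and equal $1$ on $D_i$. Each $g(D_j)$ is a null set because $k<d$. By Fubini's theorem, for almost every choice of $(z_i)$ the closed sets
\[
\Bigl\{t\in D_i:\ g(t)+z_i\in\bigcup_{j\ne i}\bigl(g(D_j)+z_j\bigr)\Bigr\}
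\]
are null. Make such a choice with very small $z_i$, and call the new map $g$ again. Replace each $D_i$ by finitely many disjoint subcubes which avoid the above set and fill most of $D_i$. The subcubes inherit the data $t_i,P_i,A_i$, and we relabel them as $D_i$.

Now the compact sets $g(D_i)$ are pairwise disjoint. We have $[g]\le1+\eta$ and $|g-\varphi|\le r/2$. Moreover, \eqref{eq:riemann} and \eqref{eq:Di} still hold, with $4\eta$ in place of $3\eta$.

Let $\Phi_i(s,y)=g(s)+\nu_iy$. For small $y_0$, the maps $\Phi_i$ are injective on $D_i\times\{|y|\le y_0\}$ and have disjoint images. On this set, the preimage of $\Pi_n$ contains a Poisson process with constant intensity
\[
\lambda_i=n(1-\eta)J_i(f_i-5\eta)_+ .
\]
We discard the indices for which $\lambda_i=0$.

\paragraph{Step 3: tiling.}
Fix $i$. Take $\lambda_0$ and $\cW$ from Lemma~\ref{lem:tiles} for $T_i,A_i,\eta$, and define $\eps$ by $\lambda_i\eps^{k+\alpha q}=\lambda_0$. On each cube of the grid $\eps\mathbb Z^k$ contained in $(1-\eta)D_i$, use the rescaled element of $\cW$ which collects the most points. The sum $w_i$ of these maps satisfies $[A_i+w_i]\le1+\eta$, and $|w_i|_m\to0$ uniformly as $n\to\infty$. By \eqref{eq:scaling}, the expected number of points on the graph of $B_iw_i$ is at least
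\begin{equation}\label{eq:gain}
(1-o(1))(1-\eta)^k|D_i|\,\lambda_i^\rho\,\bigl(\sigma(T_i,A_i)-\eta\bigr)_+ .
\end{equation}

For large $n$, the map $\tau_i=\id-P_i^+w_i$ is a diffeomorphism of $D_i$, equal to the identity outside $(1-\eta)D_i$. Define $u_i$ by \eqref{eq:uw}, namely
\[
u_i=(w_i+h_i-h_i\circ\tau_i)\circ\tau_i^{-1},\qquad h_i=g-P_i .
\]
It is supported in $(1-\eta)D_i$. In setting (G), $u_i=w_i$.

In setting (P), the second part of Lemma~\ref{lem:change}, with $G=\tau_i$ and $F=\id$, controls $\tau_i^{-1}$. The chain rule then gives $|u_i|_m\to0$ and $[u_i]=O(1)$. Since $[w_i]\le3$, the seminorm $[\tau_i]$ is bounded in terms of $R$ alone. So $\omega$ can be fixed in advance in such a way that the error in the first part of Lemma~\ref{lem:change} is at most $\eta+o(1)$. The Lipschitz constant of $\tau_i^{-1}$ tends to $1$. Hence, in both settings, $[A_i+u_i]_{D_i}\le1+3\eta$ for large $n$.

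\paragraph{Step 4: conclusion.}
Put $\psi=g+\sum_iu_i$. By \eqref{eq:Di}, $[\psi]_{D_i}\le1+5\eta$. Consider two points which are not in the same $D_i$. Either neither of them belongs to a cube $(1-\eta)D_i$, or their distance is bounded below independently of $n$. As $|u_i|_m\to0$, their H\"older quotient is at most $[g]+o(1)$. Thus $\psi\in\cB(\varphi,r)$ if $5\eta<r$ and $n$ is large.

By \eqref{eq:graph} and Step 2, the points counted in \eqref{eq:gain} give distinct points of $\Pi_n\cap\psi(O)$. Sum over $i$, use \eqref{eq:riemann}, and let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\section{H\"older graphs and H\"older surfaces}\label{sec:holder}

\subsection{Setting and notation}

\begin{assumption}\label{as:sample}
The points $X_1,X_2,\dots$ are independent, and have a continuous density $f$ on $\Omega=[0,1]^d$.
\end{assumption}

We extend $f$ to a bounded, continuous and nonnegative function on $\R^d$. Then $\Pi_n\cap\Omega$ is the Poissonized sample. Write $N_n(\cK)=N(\{X_1,\dots,X_n\};\cK)$.

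\begin{lemma}\label{lem:conc}
Let $\cK$ be a compact family, and suppose that $e_n=\E N(\Pi_n\cap\Omega;\cK)$ is $O(n^\rho)$. Then $n^{-\rho}(N_n(\cK)-e_n)\to0$ almost surely and in $L^p$ for every $p<\infty$.
\end{lemma}

\begin{proof}
The sequence $a_j=\E N_j(\cK)$ is nondecreasing. Random subsampling shows that $a_j/j$ is nonincreasing. So $|a_j-a_n|\le a_n|j-n|/n$, and averaging over a Poisson variable $j$ with mean $n$ gives $|e_n-a_n|\le a_nn^{-1/2}$.

Next, $N_n(\cK)$ is the largest size of a subsample having a property which is inherited by subsets. For such a variable, the inequalities of Boucheron, Lugosi and Massart \cite{BLM} give
\[
\mathbb P\bigl(|N_n(\cK)-a_n|\ge x\bigr)\le2\exp\Bigl(-\frac{x^2}{2a_n+x}\Bigr),\qquad x>0 .
\]
The conclusion follows from the Borel--Cantelli lemma and by integration.
\end{proof}

Take $Q=[0,1]^k$, numbers $\beta_1,\dots,\beta_m\in(0,\infty]$, and any norms $\|\cdot\|_j$ on $j$-linear maps. In either setting (G) or (P), let
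\[
\cH=\Bigl\{\psi\text{ admissible}:\ \psi(Q)\subset\Omega,\ [\psi]\le1,\ \sup_Q\|\nabla^j\psi\|_j\le\beta_j\text{ for }1\le j\le m\Bigr\}.
\]
This set is compact in $C^m$ by \eqref{eq:ascoli}. Since all the norms are arbitrary, the usual componentwise definitions of H\"older classes are included.

\subsection{Existence of the limit}

\begin{theorem}\label{th:holder}
Under Assumption~\ref{as:sample}, in either setting, the functional $I$ given by \eqref{eq:I} attains its maximum $I^*\in(0,\infty)$ on $\cH$, and
\[
\lim_{n\to\infty}\frac{N_n(\cH)}{n^\rho}=I^*
\]
almost surely and in $L^p$ for every $p<\infty$. Moreover, almost surely, every sequence $\psi_n\in\cH$ such that $\psi_n(Q)$ contains $N_n(\cH)-o(n^\rho)$ of the first $n$ points approaches the set of maximizers in $C^m$.
\end{theorem}

\begin{proof}
The maximum is attained by Corollary~\ref{cor:usc}. It is positive by Lemma~\ref{lem:sigma}: take a horizontal graph, or a small affine embedding, through an interior point where $f>0$.

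\paragraph{Step 1: upper bound.}
Let $\cK\subset\cH$ be closed and $\eta>0$. By \eqref{eq:upper} and Lemma~\ref{lem:conc}, every $\varphi\in\cK$ has a radius $r>0$ such that, almost surely,
\begin{equation}\label{eq:asupper}
\limsup_{n\to\infty}n^{-\rho}N_n(\cB(\varphi,r))\le I(\varphi)+\eta .
\end{equation}
Finitely many of these sets cover $\cK$. Hence $\E N(\Pi_n;\cK)=O(n^\rho)$ and, almost surely,
\begin{equation}\label{eq:closed}
\limsup_{n\to\infty}n^{-\rho}N_n(\cK)\le\max_{\cK}I .
\end{equation}

\paragraph{Step 2: lower bound.}
Let $\varphi\in\cH$. Let $\Lambda$ be the dilation with ratio $\xi>1$ in the directions of $V$, centered at the center of $\Omega$. By \eqref{eq:ascoli}, $\Lambda^{-1}\circ\psi\in\cH$ for all $\psi\in\cB(\varphi,r)$, provided $r$ is small. Therefore
\[
N(\Pi_n\cap\Omega;\cH)\ge N(\Lambda\Pi_n;\cB(\varphi,r)).
\]
The process $\Lambda\Pi_n$ has intensity $n\,\xi^{-\dim V}f\circ\Lambda^{-1}$. Apply \eqref{eq:lower} with this intensity, and let $\xi\downarrow1$. We obtain
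\[
\liminf_{n\to\infty}n^{-\rho}\,\E N(\Pi_n\cap\Omega;\cH)\ge I(\varphi).
\]
Together with \eqref{eq:closed} and Lemma~\ref{lem:conc}, this proves the convergence.

\paragraph{Step 3: optimal maps.}
Let $\cK_j$ consist of the maps in $\cH$ whose distance to the set of maximizers is at least $1/j$. If $\cK_j$ is not empty, then $\max_{\cK_j}I<I^*$ by Corollary~\ref{cor:usc}. By \eqref{eq:closed}, almost surely, $\psi_n\notin\cK_j$ for every $j$ and all large $n$.
\end{proof}

\begin{remark}
In setting (G), write $\sigma(A)$ for $\sigma(T,A)$. If $\alpha$ is not an integer, then
\[
I(\varphi)=\sigma(0)\int_Qf(\varphi(t))^\rho\,dt,
\]
so the limit for the uniform law is $\sigma(0)$.

The limit for the uniform law is also $\sigma(0)$ when $\alpha$ is an integer and $k=1$. Indeed, $\sigma(-A)=\sigma(A)$. There are periodic maps, converging uniformly to $0$, whose derivative of order $\alpha$ takes only the values $\pm A^{(\alpha)}$. Corollary~\ref{cor:usc} then gives $\sigma(A)\le\sigma(0)$.

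Replacing the bound $1$ on the seminorm by $\beta$ multiplies $\sigma(0)$ by $\beta^{q\rho}$, as one sees by replacing $u$ with $\beta u$ in Definition~\ref{def:cell}.
\end{remark}

\section{Curves of bounded curvature: more precise results}\label{sec:curves}

\subsection{Setting and notation}

Let $\kappa,L>0$. Let $\cC$ be the set of $C^1$ curves $\gamma$ in $\Omega$, parametrized by arc length, of length at most $L$, and such that $\gamma'$ is $\kappa$-Lipschitz. Let $N_n(\cC)$ be the largest number of the points $X_1,\dots,X_n$ on one such curve.

We use setting (P) with $k=1$ and $\alpha=2$, so that $\rho=1/(2d-1)$. The norms are Euclidean, and $[\psi]=\mathrm{Lip}(\psi')/\kappa$. When $\kappa=1$, rotation invariance shows that
\[
\varsigma(c)=\sigma\bigl(T,\tfrac12c\,t^2e\bigr),\qquad0\le c\le1,
\]
does not depend on the line $T$ or on the unit vector $e\perp T$. So $\varsigma$ depends only on $d$. The case of a general $\kappa$ follows by replacing $u$ with $\kappa u$. For a curve parametrized by arc length, \eqref{eq:I} becomes
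\begin{equation}\label{eq:Ik}
I_\kappa(\gamma)=\kappa^{\frac{d-1}{2d-1}}\int f(\gamma(s))^{\frac1{2d-1}}\;\varsigma\Bigl(\frac{|\gamma''(s)|}{\kappa}\Bigr)\,ds .
\end{equation}

\subsection{Existence of the limit}

\begin{theorem}\label{th:curves}
Under Assumption~\ref{as:sample}, for all $d\ge2$ and $\kappa,L>0$,
\[
\lim_{n\to\infty}\frac{N_n(\cC)}{n^{1/(2d-1)}}=\sup_{\gamma\in\cC}I_\kappa(\gamma)\in(0,\infty)
\]
almost surely and in $L^p$ for every $p<\infty$. For the uniform law and $L\le\sqrt d$, the limit is $\varsigma(0)\,L\,\kappa^{(d-1)/(2d-1)}$.
\end{theorem}

Two lemmas are needed. The first shows that arcs of maximal curvature do not contribute to the limit.

\begin{lemma}\label{lem:varsigma}
The function $\varsigma$ is concave and nonincreasing on $[0,1]$. It is positive and continuous on $[0,1)$, and $\varsigma(1)=0$.
\end{lemma}

\begin{proof}
Let $c_1,c_2\in[-1,1]$ and $p\in(0,1)$. Consider planar curves of unit length whose signed curvature equals $c_1$ and $c_2$ on alternate intervals of lengths $p/j$ and $(1-p)/j$. As $j\to\infty$, they converge uniformly to an arc with curvature $pc_1+(1-p)c_2$. By Corollary~\ref{cor:usc} with $f\equiv1$, the even function $c\mapsto\varsigma(|c|)$ is concave on $[-1,1]$. Together with Lemma~\ref{lem:sigma}, this proves everything except $\varsigma(1)=0$.

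Take $\kappa=c=1$ and $u\in\cU^\delta$ with $\delta\le1$. The bound $|e+u''|\le1+\delta$ gives $|u''|^2\le3\delta-2e\cdot u''$. Hence
\[
\int_0^1|u''|^2\le3\delta+4\sup|u'| .
\]
By \eqref{eq:ascoli}, $\cU^\delta$ lies in a ball of $W^{2,2}(0,1)$ whose radius $b=b(\delta)$ tends to $0$ with $\delta$. By the theorem of Birman and Solomjak \cite{BiS}, for $\eps\le1$ the unit ball of $W^{2,2}(0,1)$ is covered by $\exp(C/\eps)$ uniform balls of radius $\eps^2$.

Let $\lambda\eps^{1+2q}=1$. The graphs of the maps $Bu$ then lie in $\exp(C/\eps)$ tubes of radius $b\eps^2$. Each tube contains on average at most $Cb^q/\eps$ points of $\cP_\lambda$. Inequality \eqref{eq:max} with $z=\log(1+b^{-q})$ gives $\sigma_\delta\le C/\log(1+b^{-q})$, which tends to $0$.
\end{proof}

The second lemma makes both constraints strict on the useful part of a curve. It replaces short arcs by cubics with the same end positions and velocities. Cubic corrections of this kind are used in \cite[Section~2.2]{AMMT} to build trajectories which respect a state constraint when the acceleration is controlled.

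\begin{lemma}\label{lem:cubic}
Let $\gamma\in\cC$ have length less than $L$, and let $\eta>0$. There exist $\kappa'<\kappa$, a curve $\tilde\gamma\in\cC$ of length less than $L$, and finitely many disjoint compact parameter intervals $K_i$ with the following properties. On each $K_i$, the curve $\tilde\gamma$ lies in the interior of $\Omega$ and has curvature at most $\kappa'$, and
\[
\sum_iI_{\kappa'}(\tilde\gamma|_{K_i})\ge I_\kappa(\gamma)-\eta .
\]
\end{lemma}

\begin{proof}
It is enough to obtain an error $C\eta$, with $C$ independent of $\eta$. Let $\ell(s)$ be the integrand of $I_\kappa(\gamma)$, including the factor $\kappa^{q\rho}$. Since $\varsigma(1)=0$, there is $\kappa_0<\kappa$ such that $S=\{|\gamma''|\le\kappa_0\}$ satisfies $\int_S\ell\ge I_\kappa(\gamma)-\eta$. Fix $\kappa_1\in(\kappa_0,\kappa)$. By continuity of $\varsigma$ on $[0,1)$, choose $\kappa'\in(\kappa_1,\kappa)$ such that
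\begin{equation}\label{eq:kprime}
(\kappa')^{q\rho}\varsigma(c/\kappa')\ge\kappa^{q\rho}\varsigma(c/\kappa)-\eta,\qquad0\le c\le\kappa_1 .
\end{equation}

Let $F(s)$ be the set of facets of $\Omega$ which contain $\gamma(s)$. Almost every $s_0\in S$ is an interior parameter, a point of differentiability of $\gamma'$, and a Lebesgue point of $\ell$. Since $F$ takes finitely many values, we may also assume that there are $s_1>s_0$ arbitrarily close to $s_0$ with $F(s_1)=F(s_0)$.

Put $a=s_1-s_0$. Let $H$ be the cubic polynomial with $H=\gamma$ and $H'=\gamma'$ at $s_0$ and $s_1$. At these two points, $\gamma$ differs from its second order Taylor polynomial at $s_0$ by $o(a^2)$, and the derivatives differ by $o(a)$. Cubic interpolation is linear and reproduces quadratic polynomials. Therefore, uniformly on $[s_0,s_1]$,
\[
H'=\gamma'(s_0)+o(1),\qquad H''=\gamma''(s_0)+o(1)\qquad\text{as }a\to0 .
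\]
For a facet in $F(s_0)$, the corresponding coordinate of $\gamma$ is extremal at $s_0$ and $s_1$, so its derivative vanishes there. Hence $H$ lies in the hyperplane of that facet. For small $a$, it stays away from the other facets. Let $\mathbf n$ be the sum of the inward unit normals of the facets in $F(s_0)$, and put
\[
H_\eps(s)=H(s)+\eps\,a^{-2}(s-s_0)^2(s_1-s)^2\,\mathbf n .
\]
This arc has the same end positions and velocities as $\gamma|_{[s_0,s_1]}$. For $\eps>0$ and small $a$, it lies in the interior of $\Omega$ on $(s_0,s_1)$. Its speed is $1+o(1)$. Since $\gamma''(s_0)\perp\gamma'(s_0)$, its curvature is $|\gamma''(s_0)|+O(\eps)+o(1)$.

Choose $\eps$ small, and then $a$ small. The curvature of the arc is then at most $\kappa_1$, and its length is as close to $a$ in ratio as we wish. By \eqref{eq:kprime} and the Lebesgue point property, its $I_{\kappa'}$-value is at least $\int_{s_0}^{s_1}\ell-C\eta a$.

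By Vitali's covering theorem, finitely many disjoint intervals of this kind cover $S$ up to a set of measure $\eta$. Make the replacement on each of them, and reparametrize by arc length. This gives $\tilde\gamma$. The intervals $K_i$ are obtained by removing short pieces at the ends of the new arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curves}]
The supremum is positive and finite by Lemma~\ref{lem:sigma}.

\paragraph{Step 1: upper bound.}
Extend each $\gamma\in\cC$, of length $l$, by its tangent half-line to a curve $\bar\gamma$ on $[0,L+1]$. The pairs $(l,\bar\gamma)$ form a compact subset of $\R\times C^1$; we allow $l=0$. Given $\eta\in(0,1)$ and such a pair, apply \eqref{eq:asupper} to $\varphi=\bar\gamma|_{[0,l+\eta]}$, for which $I(\varphi)\le I_\kappa(\gamma)+C\eta$. Every curve whose pair is close enough to $(l,\bar\gamma)$ is contained in the image of an element of $\cB(\varphi,r)$. A finite covering gives $\E N(\Pi_n;\cC)=O(n^\rho)$ and, almost surely,
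\[
\limsup_{n\to\infty}n^{-\rho}N_n(\cC)\le\sup_{\cC}I_\kappa+C\eta .
\]

\paragraph{Step 2: lower bound.}
Let $\gamma\in\cC$. We may shorten it slightly, so that its length is less than $L$. Take $\kappa'$, $\tilde\gamma$ and $K_i$ from Lemma~\ref{lem:cubic}. Choose open intervals $O_i$, with closures in the interiors of the $K_i$, such that
\[
\sum_iI_{\kappa'}(\tilde\gamma|_{O_i})\ge I_\kappa(\gamma)-2\eta .
\]
Join the arcs $\tilde\gamma|_{K_i}$ by circular arcs and segments, which may leave $\Omega$, to form one $C^1$ curve $\Gamma$ with curvature at most $\kappa'$. We identify $K_i$ with the corresponding parameter interval of $\Gamma$, and put $O=\bigcup_iO_i$. By \eqref{eq:lower}, with the seminorm normalized by $\kappa'$, for every $r>0$,
\[
\liminf_{n\to\infty}n^{-\rho}\,\E N(\Pi_n;\cB(\Gamma,r),O)\ge I_\kappa(\gamma)-2\eta .
\]

Let $0\le\chi_i\le1$ be smooth, equal to $1$ on $O_i$, and supported in the interior of $K_i$. For $\psi\in\cB(\Gamma,r)$, define $\hat\gamma=\tilde\gamma+\chi_i(\psi-\tilde\gamma)$ on $K_i$, and $\hat\gamma=\tilde\gamma$ elsewhere. By \eqref{eq:ascoli}, as $r\to0$, uniformly in $\psi$ and on $K_i$,
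\[
\hat\gamma=\tilde\gamma+o(1),\qquad|\hat\gamma'|=1+o(1),\qquad
\hat\gamma''=\chi_i\psi''+(1-\chi_i)\tilde\gamma''+o(1).
\]
The curvature of $\hat\gamma$ on $K_i$ is thus at most $\kappa'+o(1)$. For small $r$, the curve $\hat\gamma$, parametrized by arc length, belongs to $\cC$. It contains $\psi(O)$, so
\[
N(\Pi_n\cap\Omega;\cC)\ge N(\Pi_n;\cB(\Gamma,r),O).
\]
Let $\eta\to0$. Together with Step 1 and Lemma~\ref{lem:conc}, this proves the convergence.

Finally, let $f\equiv1$ and $L\le\sqrt d$. A segment of length $L$ fits in $\Omega$, and it maximizes \eqref{eq:Ik} because $\varsigma$ is nonincreasing.
\end{proof}

\end{document}
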